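\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\E}{\mathbb E}
\newcommand{\lE}{\mathbb E^{\log}}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\CP}{\mathcal P}
\newcommand{\Oe}{\mathcal O_{\mathbf e}}
\DeclareMathOperator{\id}{id}
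\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Furstenberg systems with discrete spectrum]{Furstenberg systems with discrete spectrum of bounded multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis, Lema\'nczyk, and de la Rue proved that the Furstenberg systems of pretentious multiplicative functions have rational discrete spectrum. We replace their hypothesis by a necessary and sufficient one. For an arbitrary bounded multiplicative function and an arbitrary sequence of scales, with Ces\`aro or logarithmic averages, we give an arithmetic criterion for the Furstenberg system to have discrete spectrum, and we then determine the system up to isomorphism. In particular, we find the exact spectrum for every pretentious function. For functions that imitate twisted characters only on the large primes, we describe the Furstenberg measure and decide when its entropy is zero. We also disprove a conjecture of the same authors, by constructing an aperiodic completely multiplicative function that correlates with a uniquely ergodic system of zero entropy.
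\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\U$ be the closed unit disc and let $f\colon\N\to\U$ be \emph{multiplicative}, so that $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime $m,n$. When the correlations of $f$ converge along a sequence of scales $(N_k)$, their limits define a shift invariant measure on $\U^\Z$. The resulting system is a \emph{Furstenberg system} of $f$.

The main theorem of Frantzikinakis, Lema\'nczyk, and de la Rue \cite{FLR} says that these systems have rational discrete spectrum when $f$ is pretentious. In the other direction, a non-trivial function that is not pretentious has \emph{at least one} Furstenberg system without discrete spectrum \cite{FLR,KMT}. This does not tell us which individual systems have discrete spectrum, and the answer does depend on the scales. For example, the non-pretentious MRT functions of Matom\"aki, Radziwi\l\l, and Tao \cite{MRT} produce identity, unipotent, and Bernoulli systems \cite{GLR21,FLR}. In this article we settle the question for all $f$ and all scales. Here is a summary; the precise statements are in Section~\ref{S:results}.

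\smallskip
\emph{Discrete spectrum.} Theorem~\ref{T:main} shows that the spectrum is discrete exactly when, along a subsequence, $f$ pretends up to $N_k$ to be $\chi\cdot n^{it_k}$, uniformly in $k$. Here $\chi$ is a fixed Dirichlet character, while $t_k$ may tend to infinity at a rate that we determine. The system is then an explicit procyclic system, or the product of such a system with an identity.

\smallskip
\emph{A common model.} Theorem~\ref{T:model} assumes only that $f$ is close to $\chi\cdot n^{it_k}$ on the primes between $N_k^{\varepsilon}$ and $N_k$. It expresses the Furstenberg measure through three independent processes, one Archimedean, one procyclic, and one Bernoulli. It applies to pretentious functions, to MRT functions at the scales studied in \cite{FLR}, and to the Liouville-like functions of \cite{KMT}. In this setting we also characterize zero entropy. We have not been able to do the same for all multiplicative functions; see Section~\ref{SS:open}.

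\smallskip
\emph{Ergodic weights.} Our results allow an aperiodic function to have non-trivial rational spectrum. In Theorem~\ref{T:example} we use this to disprove \cite[Conjecture~2]{FLR}.

\subsection{Notation}
We write $[x]$ for $\{1,\dots,\lfloor x\rfloor\}$, and $\E$, $\lE$ for Ces\`aro and logarithmic averages. The unit circle is $\Sone$, the Haar measure of $\T=\R/\Z$ is $m_\T$, and $e(t):=e^{2\pi it}$. The letter $p$ denotes a prime and $v_p$ the $p$-adic valuation. We regard $\Z$ as a subgroup of $\hZ=\prod_p\Z_p$, where $\Z_p$ is the ring of $p$-adic integers, and we give $\hZ$ its Haar measure. Lastly,
$$
\D(f,g;y,x)^2:=\sum_{y<p\le x}\frac{1-\Re\big(f(p)\overline{g(p)}\big)}{p},\qquad \D(f,g;x):=\D(f,g;1,x),
$$
and $f\sim g$ means that $\D(f,g;\infty)<\infty$.

\section{Main results}\label{S:results}

A multiplicative function $f\colon\N\to\U$ is \emph{pretentious} if $f\sim\chi\cdot n^{it}$ for some Dirichlet character $\chi$ and $t\in\R$, and \emph{aperiodic} otherwise. It is \emph{trivial} if $\E_{n\in[N]}|f(n)|^2\to0$, in which case its only Furstenberg system is a point. A system, ergodic or not, has \emph{(rational) discrete spectrum} if its $L^2$ space is spanned by eigenfunctions (whose eigenvalues are roots of unity).

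\subsection{Known structural results}

\begin{theorem}[{\cite[Theorems 2.7 and 2.8]{FLR}}]\label{T:FLR}
If $f\sim\chi\cdot n^{it}$, then every Furstenberg system of $f$ has rational discrete spectrum. It is an ergodic procyclic system if $t=0$, and the product of such a system with $(\T,m_\T,\id)$ if $t\neq0$.
\end{theorem}

The same paper decides when $1/p$ is in the spectrum, and finds the whole spectrum when $f$ is completely multiplicative and never vanishes \cite[Theorems 2.11 and 2.12]{FLR}. Kasjan, Klurman, and Lema\'nczyk \cite{KKL} later determined which pretentious functions have a unique Furstenberg system.

For general $f$, the results of \cite{MRT} imply that discrete spectrum forces some distances $\D(f,\chi\cdot n^{it_k};N_k)$ to stay bounded. Correlation theorems for uniformly non-pretentious functions, such as the recent \cite{Op}, do not apply in that case. Closest to our work is that of Klurman, Mangerel, and Ter\"av\"ainen \cite{KMT}, continued by Renard \cite{Re}. They estimate correlations in terms of $\D(f,\chi\cdot n^{it};N^\varepsilon,N)$, and we take the use of this truncated distance from them.

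\subsection{New structural results}

\begin{definition}
Let $\chi$ be a primitive Dirichlet character and $t_k\in\R$. We say that $f$ \emph{pretends to be $\chi\cdot n^{it_k}$ along $(N_k)$} if
\begin{equation}\tag{P}\label{P}
\lim_{y\to\infty}\limsup_{k\to\infty}\D(f,\chi\cdot n^{it_k};y,N_k)=0.
\end{equation}
It does so \emph{on the large primes} if it satisfies the weaker condition
\begin{equation}\tag{L}\label{L}
\lim_{k\to\infty}\D(f,\chi\cdot n^{it_k};N_k^\varepsilon,N_k)=0\quad\text{for every }\varepsilon\in(0,1).
\end{equation}
We call $(t_k)$ \emph{slow} if $t_k=o(N_k)$ in the case of Ces\`aro averages, and if $\log(1+|t_k|)=o(\log N_k)$ in the case of logarithmic averages.
\end{definition}

Let $q$ be the conductor of $\chi$. After passing to a subsequence, the limits
$$
g(p^j):=\lim_{k\to\infty}f(p^j)\,\overline{\chi(p^j)}\,p^{-ijt_k},\qquad p\nmid q,\ j\ge0,
$$
exist. Define $\mathbf e=(e_p)$, with values in $\{0,1,\dots,\infty\}$, by
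\begin{equation}\label{E:ep}
e_p:=\begin{cases}
\inf\{s\ge0\colon g(p^j)=g(p^s)\text{ for all }j\ge s\},& p\nmid q,\\
v_p(q)+\sup\{j\ge0\colon f(p^j)\ne0\},& p\mid q.
\end{cases}
\end{equation}
Let $\Oe$ be the rotation by $1$ on $\prod_p\Z_p/p^{e_p}\Z_p$, where $p^\infty\Z_p:=\{0\}$.

\begin{theorem}\label{T:main}
Let $f\colon\N\to\U$ be a non-trivial multiplicative function, and let $(X,\mu,T)$ be its Furstenberg system along $(N_k)$ for Ces\`aro or logarithmic averages. The following are equivalent:
\begin{enumerate}
\item The system has discrete spectrum.
\item The system has rational discrete spectrum.
\item Along a subsequence, \eqref{P} holds for some $\chi$ and some slow sequence $(t_k)$.
\end{enumerate}
When they hold, let $\mathbf e$ be given by \eqref{E:ep}. Then the system is isomorphic to $\Oe$ if $f\sim\chi$, and to $\Oe\times(\T,m_\T,\id)$ otherwise.
\end{theorem}

Theorem~\ref{T:FLR} corresponds to constant sequences $(t_k)$. We prove Theorem~\ref{T:main} in Section~\ref{SS:proofmain} from two ingredients. The first is Proposition~\ref{P:converse}, which shows that discrete spectrum implies \eqref{L}. The second is the following description of the system under \eqref{L}.

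\begin{theorem}\label{T:model}
Let $f$ and $(X,\mu,T)$ be as in Theorem~\ref{T:main}. Suppose that \eqref{L} holds and that
\begin{equation}\label{E:range}
\log(2+|t_k|)\le(\log N_k)^{4/3}.
\end{equation}
Then, after passing to a subsequence, $\mu$ is the law of
\begin{equation}\label{E:model}
\big(A_h\cdot G(a+h)\cdot\xi_h\big)_{h\in\Z}.
\end{equation}
Here $(A_h)$ has the limit law of $((n+h)^{it_k})_{h\in\Z}$ for $n\in[N_k]$ with the given averaging, $a$ is uniform in $\hZ$, the map $G\colon\hZ\to\U$ is Borel, and the $\xi_h$ are independent and identically distributed on $\Sone$. The three objects $(A_h)$, $a$, $(\xi_h)$ are independent. Moreover, along this subsequence:
\begin{enumerate}
\item The system has no irrational spectrum.
\item Its entropy is zero if and only if \eqref{P} holds and $|t_k|\le N_k^{O(1)}$.
\item It has rational discrete spectrum if \eqref{P} holds and $(t_k)$ is slow. Otherwise, the spectral measure of the $0$-th coordinate has a non-zero absolutely continuous part.
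\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ The possible laws of $(A_h)$ are listed in the proof of Lemma~\ref{L:arch}. They are essentially those computed for MRT functions in \cite{GLR21,FLR}. The function $G$ and the law of $\xi_h$ come from Euler products; see Proposition~\ref{P:arith}.

$\bullet$ Some bound on $t_k$ is needed. By Kronecker's theorem, $f=1$ satisfies \eqref{P} with sequences $(t_k)$ that grow arbitrarily fast.
\end{remarks}

Theorem~\ref{T:model} is proved in Section~\ref{S:model}.

\subsection{Applications of the structural results}
The first application removes both extra hypotheses from \cite[Theorem 2.12]{FLR}.

\begin{corollary}\label{C:spectrum}
Let $f\sim\chi\cdot n^{it}$ with $\chi$ primitive, and define $\mathbf e$ by \eqref{E:ep} with $t_k=t$. The spectrum of every Furstenberg system of $f$ consists of the rationals whose reduced denominator $d$ satisfies $v_p(d)\le e_p$ for all $p$. Every sequence $\mathbf e$ occurs for some $f\sim1$.
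\end{corollary}

In \cite[Corollary 2.9]{FLR}, ergodicity singles out the case $f\sim\chi$ among pretentious functions. The next result does not assume pretentiousness, and needs only one sequence of scales.

\begin{corollary}\label{C:ergodic}
For a non-trivial multiplicative function $f\colon\N\to\U$, the following are equivalent:
\begin{enumerate}
\item $f\sim\chi$ for some Dirichlet character $\chi$.
\item Some Furstenberg system of $f$, for Ces\`aro or logarithmic averages, is ergodic and has discrete spectrum.
\item Some Furstenberg system of $f$ for logarithmic averages has zero entropy and at most countably many ergodic components.
\end{enumerate}
\end{corollary}

Conjecture~2 of \cite{FLR} predicts that $\E_{n\in[N]}f(n)w(n)\to0$ whenever $f$ is aperiodic and all Furstenberg systems of $w$ are ergodic with zero entropy. This is false, and so are the logarithmic and uniquely ergodic variants proposed there.

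\begin{theorem}\label{T:example}
There is an aperiodic completely multiplicative function $f\colon\N\to\Sone$ with the following properties:
\begin{enumerate}
\item For every set $S$ of primes and both kinds of averages, some Furstenberg system of $f$ is isomorphic to the product of $(\T,m_\T,\id)$ and the rotation by $1$ on $\prod_{p\in S}\Z_p$.
\item There is $w\colon\N\to\{-1,1\}$, whose orbit closure is uniquely ergodic and has zero entropy, such that neither $\E_{n\in[N]}f(n)w(n)$ nor $\lE_{n\in[N]}f(n)w(n)$ tends to $0$.
\end{enumerate}
\end{theorem}

These three results are proved in Section~\ref{S:structure}.

\subsection{An open problem}\label{SS:open}
One would like to have Theorem~\ref{T:model}(ii) without assuming \eqref{L}.

\begin{conjecture}
The Furstenberg system along $(N_k)$ of a non-trivial multiplicative function $f\colon\N\to\U$ has zero entropy if and only if, along a subsequence, \eqref{P} holds for some $\chi$ and $|t_k|\le N_k^{O(1)}$.
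\end{conjecture}

We prove that the condition is sufficient. We prove necessity only in the situations of Theorem~\ref{T:main}, Theorem~\ref{T:model}, and Corollary~\ref{C:ergodic}(iii). The full statement would give \cite[Conjecture~1]{FLR}, that a non-trivial $f$ whose Furstenberg systems all have zero entropy is pretentious. Indeed, if \eqref{P} holds with bounded $t_k$, then $f$ is pretentious. If $|t_k|\to\infty$, then \eqref{P} persists at the smaller scales $\exp((\log|t_k|)^{4/5})$, where Theorem~\ref{T:model} gives positive entropy.

\section{Background}

\subsection{Furstenberg systems}
Let $X=\U^\Z$, let $T$ be the shift, and let $F_0$ be the $0$-th coordinate. Extend $f$ to $\Z$ arbitrarily and put $\nu_x:=\E_{n\in[x]}\delta_{T^nf}$. The Furstenberg measure along $(N_k)$ for Ces\`aro averages is $\lim_k\nu_{N_k}$. For logarithmic averages, partial summation shows that it is
\begin{equation}\label{E:log}
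\lim_{k\to\infty}\lE_{n\in[N_k]}\delta_{T^nf}=\lim_{k\to\infty}\int_0^1\nu_{N_k^u}\,du.
\end{equation}
Passing to a subsequence does not change these measures, and we do so freely. The spectral measure $\sigma$ of $F_0$ is defined by $\int e(h\alpha)\,d\sigma(\alpha)=\int T^hF_0\cdot\overline{F_0}\,d\mu$.

\subsection{The pretentious distance}
On any range of primes we have \cite{GS}
$$
\D(f,g)\le\D(f,h)+\D(h,g),\qquad \D(f_1f_2,g_1g_2)\le\D(f_1,g_1)+\D(f_2,g_2).
$$
Also, $\D(1,n^{it};x)\ll|t|\log x$. It is standard that $f$ is non-trivial if and only if $\sum_p(1-|f(p)|)/p<\infty$, and then $|f|^2$ has a positive mean value.

\begin{lemma}\label{L:repulsion}
Fix a Dirichlet character $\psi$ and $C>0$. If $x$ is large, $|t|\le x^2$, and $\D(\psi,n^{it};x)\le C$, then $\psi$ is principal and $|t|\ll_{C,\psi}1/\log x$.
\end{lemma}
\begin{proof}
We have $\D(\psi,n^{it};x)^2=\log\log x-\log|L(1+1/\log x+it,\psi)|+O(1)$. By the Vinogradov--Korobov bound, this $L$-value is $O_\psi((\log x)^{2/3})$, with an extra term $O_\psi(1/|t|)$ if $\psi$ is principal.
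\end{proof}

\subsection{Mean values}
Throughout this subsection, $u\colon\N\to\U$ is multiplicative.

\begin{theorem}[Hal\'asz, see {\cite[Chapter III.4]{Te}}]\label{T:Halasz}
For every $\delta>0$ there is $C$ such that if $x\ge C$ and $|\E_{n\in[x]}u(n)|\ge\delta$, then $\D(u,n^{it};x)\le C$ for some $|t|\le C$.
\end{theorem}

Put $S_Hu(n):=\E_{h\in[H]}u(n+h)$. We use the following qualitative form of \cite[Theorem 1.7]{MR}.

\begin{theorem}[Matom\"aki--Radziwi\l\l]\label{T:MR}
Let $\delta>0$, $H\ge H_0(\delta)$, and $x\ge x_0(\delta,H)$. If $t$ minimizes $\D(u,n^{it};x)$ on $[-x,x]$, then
$$
\E_{x<n\le2x}\Big|S_Hu(n)-\frac1H\int_n^{n+H}v^{it}\,dv\cdot\E_{x<m\le2x}\,u(m)m^{-it}\Big|\le\delta.
$$
\end{theorem}

\begin{theorem}[El Abdalaoui--Lema\'nczyk--de la Rue \cite{ALR}]\label{T:ALR}
For irrational $\alpha$,
$$
\lim_{H\to\infty}\limsup_{x\to\infty}\E_{x<n\le2x}\big|\E_{h\in[H]}\,e(h\alpha)\,u(n+h)\big|=0.
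$$
\end{theorem}

\begin{theorem}[Erd\H os--Ruzsa \cite{ER}]\label{T:ER}
For every $C$ there is $c>0$ with the following property. If $\CP$ is a set of primes with $\sum_{p\in\CP}1/p\le C$, then for every $x\ge1$ at least $cx$ integers in $[x]$ have no prime factor in $\CP$.
\end{theorem}

The next concentration estimate is standard; compare \cite{Kl} and \cite[Section 5]{FLR}.

\begin{lemma}\label{L:TK}
If $\theta:=\sum_{p\le x}\Im u(p)/p$, then
$$
\E_{n\in[x]}|u(n)-e^{i\theta}|\ll\D(u,1;x)+\sum_p\sum_{j\ge2}\frac{|u(p^j)-u(p)|}{p^j}.
$$
\end{lemma}
\begin{proof}
We may assume that $D:=\D(u,1;x)\le1$. Put $b_p:=u(p)-1$, so that $\sum_{p\le x}|b_p|^2/p\le2D^2$. Replacing $u(n)$ by $\prod_{p\mid n}(1+b_p)$ costs at most the double sum. Replacing this product by $\exp(\sum_{p\mid n}b_p)$ costs $O(D^2)$. By the Tur\'an--Kubilius inequality, the exponent is on average within $O(D)$ of $\sum_{p\le x}b_p/p=i\theta-D^2$. The result follows because $\exp$ is $1$-Lipschitz on the left half-plane.
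\end{proof}

\subsection{Local factors}
Write a primitive character of conductor $q$ as $\chi=\prod_p\chi_p$, where $\chi_p$ is primitive modulo $p^{v_p(q)}$. For $a\in\hZ$ with $a_p\ne0$, let $\tilde\chi_p(a):=\chi_p(a_pp^{-v_p(a)})$. On $\N$, the function $\tilde\chi:=\prod_p\tilde\chi_p$ is completely multiplicative and unimodular, and it agrees with $\chi$ on integers coprime to $q$.

For $K\ge2$, let $Q_K:=\prod_{p\le K}p^K$. Call $a$ \emph{$K$-regular} if $v_p(a)\le K/2$ for all $p\le K$. The other elements form a $Q_K$-periodic set whose density $\eta_K$ tends to $0$. If $a$ is $K$-regular and $K\ge2q$, then adding a multiple of $Q_K$ to $a$ changes neither $v_p(a)$ nor $\tilde\chi_p(a)$ for $p\le K$.

\section{A model for the Furstenberg system}\label{S:model}
In this section we work under the assumptions of Theorem~\ref{T:model}. We split $f$ into an Archimedean part and an arithmetic part, find the limit law of each, and show that they are asymptotically independent.

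\subsection{The Archimedean part}
For distinct integers $h_1,\dots,h_\ell$ and integers $m_1,\dots,m_\ell$, put
\begin{equation}\label{E:Psi}
\Psi_t(n):=\prod_{j=1}^\ell(n+h_j)^{im_jt},\qquad M_r:=\sum_{j=1}^\ell m_jh_j^r.
\end{equation}
If the $m_j$ are not all zero, let $r_0$ be the least $r\ge0$ with $M_r\ne0$.

\begin{lemma}\label{L:arch}
Along a subsequence, $((n+h)^{it_k})_{h\in\Z}$ converges in law to a stationary process $(A_h)$ with the following properties:
\begin{enumerate}
\item The spectral measure of each monomial in the $A_h$ is absolutely continuous outside $\{0\}$.
\item If $|t_k|\le N_k^{O(1)}$, the process has zero entropy. Otherwise, the $A_h$ are independent and uniform on $\Sone$.
\item If $(t_k)$ is slow, then $A_h=A_0$ for all $h$, and the law of $A_0$ has no atoms unless $t_k\to0$. If $(t_k)$ is not slow, the spectral measure of $A_0$ has a non-zero absolutely continuous part.
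\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the laws converge, that $N_k^{it_k}\to\zeta$, that $t_k/N_k^d$ converges in $[-\infty,\infty]$ for each integer $d\ge0$, and that $\log(1+|t_k|)/\log N_k\to\tau\in[0,\infty]$. Let $U$ be uniform in $(0,1)$.

If $t_k\to t\in\R$, then $A_h=A_0$. For Ces\`aro averages $A_0$ has the law of $\zeta U^{it}$, and for logarithmic averages it is uniform when $t\ne0$. So we may assume that $|t_k|\to\infty$.

Consider Ces\`aro averages. By Lemma~\ref{L:exp}, applied on dyadic intervals, $\E_{n\in[N_k]}\Psi_{t_k}(n)\to0$ whenever $|t_k|/N_k^{r_0}\to\infty$. If $\tau=\infty$, this shows that the $A_h$ are independent and uniform. Otherwise there is $d\ge0$ with $|t_k|/N_k^d\to\infty$ and $t_k/N_k^{d+1}\to\beta\in\R$. The average tends to $0$ if $r_0\le d$. If $r_0>d$, Taylor's formula shows that it tends to
$$
\int_0^1\exp\Big(\frac{i(-1)^d\beta M_{d+1}}{(d+1)v^{d+1}}\Big)\,dv.
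$$
Hence the limit is the law $\lambda_{d,\beta}$ of
$$
A_h=\exp\Big(i\sum_{r=0}^dV_r\binom hr+\frac{i(-1)^d\beta h^{d+1}}{(d+1)U^{d+1}}\Big),
$$
where $V_0,\dots,V_d$ are uniform in $[0,2\pi)$ and $U,V_0,\dots,V_d$ are independent.

For logarithmic averages, we apply the same computation at the scales $N_k^u$ and integrate as in \eqref{E:log}. The limit is $\int_0^1\lambda_{\lfloor\tau/u\rfloor,0}\,du$ if $\tau<\infty$, and is again the independent uniform process if $\tau=\infty$.

Under $\lambda_{d,\beta}$, the multiplicative differences of order $d+2$ equal $1$. So the process comes from a unipotent toral automorphism and has zero entropy, which gives (ii). Next, the correlation of $\prod_jA_{h_j}^{m_j}$ with its shift by $s\ne0$ equals
$$
0\ \text{ if }r_0<d,\qquad \int_0^1\exp\big(i(-1)^d\beta sM_dv^{-d-1}\big)\,dv\ \text{ if }r_0=d,\qquad 1\ \text{ if }r_0>d.
$$
The spectral measure is thus either $\delta_0$ or absolutely continuous, which gives (i). For the monomial $A_0$, it is $\delta_0$ only if $d=\beta=0$. The limit law equals $\lambda_{0,0}$ exactly when $(t_k)$ is slow, and (iii) follows.
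\end{proof}

\subsection{The arithmetic part}
Let $g_k:=f\cdot\overline{\tilde\chi}\cdot n^{-it_k}$. We may assume that $g_k(p^j)\to g(p^j)$ for all prime powers, including those with $p\mid q$. Put
$$
\Phi_{k,p}(a):=g_k(p^{v_p(a)})\,\tilde\chi_p(a),\qquad\Phi_p(a):=g(p^{v_p(a)})\,\tilde\chi_p(a),\qquad\Phi_{\le K}:=\prod_{p\le K}\Phi_p.
$$
Then $f(n)=n^{it_k}\prod_p\Phi_{k,p}(n)$. By \eqref{L}, there are $y_k\to\infty$ with $y_k=N_k^{o(1)}$ and $\D(g_k,1;y_k,N_k)\to0$. Let
$$
\theta_k:=\sum_{y_k<p\le N_k}\frac{\Im g_k(p)}p,\qquad Y_k:=e^{i\theta_k}\prod_{p\le y_k}\Phi_{k,p}.
$$
Fix $u\in(0,1]$. By the Cauchy--Schwarz inequality, the primes above $N_k^u$ contribute $o(1)$ to $\theta_k$. So Lemma~\ref{L:TK}, applied to $\prod_{p>y_k}\Phi_{k,p}$, gives
\begin{equation}\label{E:approx}
\E_{n\in[N_k^u]}|f(n)-n^{it_k}Y_k(n)|\to0.
\end{equation}

\begin{proposition}\label{P:arith}
Along a subsequence, $(Y_k(a+h))_{h\in\Z}$ converges in law to $(G(a+h)\xi_h)_{h\in\Z}$, with $a$, $G$, $\xi_h$ as in Theorem~\ref{T:model}. The variable $\xi_0$ is constant if and only if \eqref{P} holds along this subsequence. In that case we can take $\xi_h=1$, and there are constants $z_K$ such that
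\begin{equation}\label{E:G}
G=\lim_{K\to\infty}z_K\Phi_{\le K}\quad\text{almost everywhere}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\rho_{k,K}$ be the law of $e^{i\theta_k}\prod_{K<p\le y_k}\Phi_{k,p}(a)$. We may assume that, for every $K$, these laws converge to some $\rho_K$ and $\D(g_k,1;K,N_k)^2\to\Delta_K\in[0,\infty]$. Let $\kappa_a^K$ be the image of $\rho_K$ under multiplication by $\Phi_{\le K}(a)$.

For $K<K'$, the measure $\rho_K$ is the multiplicative convolution of $\rho_{K'}$ with the law of $\prod_{K<p\le K'}\Phi_p$. So for every $\varphi\in C(\U)$, the integrals $\int\varphi\,d\kappa_a^K$ form a bounded martingale in $K$. Hence $\kappa_a^K$ converges to a measure $\kappa_a$ for almost every $a$. Choose $K_j\to\infty$ with $\rho_{K_j}\to\rho$. Let $G(a)$ be the lexicographically largest limit point of $\Phi_{\le K_j}(a)$, which is a Borel function of $a$. Then $\kappa_a$ is the image of $\rho$ under multiplication by $G(a)$.

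Let $h_1,\dots,h_\ell$ be distinct, and let $P_1,\dots,P_\ell$ be monomials in $z,\overline z$. For large $p$, at most one of the numbers $\Phi_{k,p}(a+h_j)$ differs from $1$. Therefore
\begin{align*}
\int\prod_jP_j(\Phi_{k,p}(a+h_j))\,da&=1+\sum_j\Big(\int P_j(\Phi_{k,p})\,da-1\Big)\\
&=\prod_j\int P_j(\Phi_{k,p})\,da+O_\ell(p^{-2}).
\end{align*}
We multiply over $K<p\le y_k$ and use the independence of the coordinates $a_p$. For large fixed $K$ and $k\to\infty$, this gives
$$
\int\prod_jP_j(Y_k(a+h_j))\,da=\int\prod_j\Big(\int P_j\,d\kappa^K_{a+h_j}\Big)da+O_\ell(1/K)+o(1).
$$
Letting $K\to\infty$ proves the convergence, with $\xi_h$ of law $\rho$.

For large $K$, Euler products also give
\begin{align*}
\int|z|^2\,d\rho_K&=\exp\Big(-\sum_{p>K}\frac{1-|f(p)|^2}p+O(1/K)\Big),\\
\Big|\int z\,d\rho_K\Big|&=\exp\big(-\Delta_K+O(1/K)\big).
\end{align*}
Since $f$ is non-trivial, the first formula shows that $\rho$ is carried by $\Sone$. By the second, $\rho$ is a point mass if and only if $\Delta_K\to0$, which is \eqref{P}. In that case we absorb the constant into $G$. Then $G(a)=\int z\,d\kappa_a$, so \eqref{E:G} holds with $z_K:=\int z\,d\rho_K$.
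\end{proof}

\subsection{Independence of the two parts}
The next lemma is a twisted form of the Kubilius model. Its proof uses the blocks of the Brun--Hooley sieve \cite{FoH}. We write $\int B$ for the mean of a periodic function $B$.

\begin{lemma}\label{L:sieve}
Fix $\ell,Q\in\N$, and let $x\to\infty$, $y=x^{o(1)}$, $I=(x/2,x]$. Let $B=B_0\prod_{p\le y,\,p\nmid Q}B_p$, where all factors take values in $\U$, $B_0$ has period $Q$, and $B_p$ has period $p$ and equals $1$ outside $\ell$ residue classes. If $\Psi\colon I\to\U$ satisfies \eqref{E:typeI}, then
$$
\E_{n\in I}B(n)\Psi(n)=\Big(\int B\Big)\,\E_{n\in I}\Psi(n)+o(1).
$$
\end{lemma}
\begin{proof}
For a set $S$ of primes, put $Z_S:=\prod_{p\in S}(B_p-1)$. Then $\int|Z_S|\le\prod_{p\in S}2\ell/p$. For $j\ge0$, let $\CP_j$ consist of the primes $p\nmid Q$ in $(y^{2^{-j-1}},y^{2^{-j}}]$. Their reciprocals sum to at most an absolute constant $C$. Fix $s\in\N$. Grouping the large subsets of $\CP_j$ according to their $s+j+1$ least elements, we get
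$$
\prod_{p\in\CP_j}B_p-\sum_{\substack{S\subset\CP_j\\|S|\le s+j}}Z_S=\sum_{\substack{S\subset\CP_j\\|S|=s+j+1}}Z_S\prod_{\substack{p\in\CP_j\\p>\max S}}B_p.
$$
It follows that $|B-B^\sharp|\le B^+$, where
$$
B^\sharp:=B_0\prod_j\sum_{\substack{S\subset\CP_j\\|S|\le s+j}}Z_S,\qquad B^+:=\prod_j\Big(1+\sum_{\substack{S\subset\CP_j\\|S|=s+j+1}}|Z_S|\Big)-1.
$$
Expand these two products. Each term has period at most $Qy^{2s+4}\le x^{1/10}$, and the means of the absolute values of the terms sum to $O((\log x)^{2\ell})$. By \eqref{E:typeI}, which also holds for the constant function $1$,
$$
\E_{n\in I}B^\sharp(n)\Psi(n)=\Big(\int B^\sharp\Big)\E_{n\in I}\Psi(n)+o(1),\qquad\E_{n\in I}B^+(n)=\int B^++o(1).
$$
So the error in the lemma is at most $2\int B^++o(1)$. Finally,
$$
\int B^+\le\prod_{j\ge0}\Big(1+\frac{(2\ell C)^{s+j+1}}{(s+j+1)!}\Big)-1,
$$
and this tends to $0$ as $s\to\infty$.
\end{proof}

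\subsection{Proof of Theorem~\ref{T:model}}
Let $h_1,\dots,h_\ell$ be distinct and let $P_j$ be monomials in $z,\overline z$. Define $m_j$ by $P_j(z)=z^{m_j}$ on $\Sone$, and take $\Psi_t$ as in \eqref{E:Psi}. We claim that for every $u\in(0,1]$,
\begin{equation}\label{E:factor}
\E_{n\in[N_k^u]}\prod_jP_j(f(n+h_j))=\E_{n\in[N_k^u]}\Psi_{t_k}(n)\cdot\int\prod_jP_j(Y_k(a+h_j))\,da+o(1).
\end{equation}
By \eqref{E:approx}, we may replace $f(n)$ by $n^{it_k}Y_k(n)$. Fix a large $K$. For $p\le K$, redefine $\Phi_{k,p}(a)$ to be $0$ when $v_p(a)>K/2$. For $p>K$, redefine it to be $g_k(p)$ when $p^2\mid a$. This changes both sides by $O_\ell(\eta_K+1/K)+o(1)$. Now $B(n):=\prod_jP_j(Y_k(n+h_j))$ has the form required in Lemma~\ref{L:sieve}, with $Q=Q_K$. By \eqref{E:range} and Lemma~\ref{L:exp}, that lemma applies with $\Psi=\Psi_{t_k}$ and $x=2^{-r}N_k^u$ for each fixed $r\ge0$. Summing over these dyadic intervals and letting $K\to\infty$ proves \eqref{E:factor}.

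We take $u=1$ for Ces\`aro averages and integrate over $u$ for logarithmic averages. By Lemma~\ref{L:arch} and Proposition~\ref{P:arith}, the measure $\mu$ and the process \eqref{E:model} have the same moments. So $\mu$ is the law of \eqref{E:model}. Note that $\int|G|^2=\int|F_0|^2\,d\mu>0$.

Thus $(X,\mu,T)$ is a factor of the product of the system of $(A_h)$, the rotation on $\hZ$, and a Bernoulli system. In each of the three, all spectral measures are absolutely continuous outside the rationals. This property is preserved by convolution, which proves (i).

If \eqref{P} holds and $|t_k|\le N_k^{O(1)}$, then the Bernoulli system is trivial and the other two have zero entropy. Otherwise, either $\xi_0$ or $A_0$ is non-constant and independent of all the other variables in the model. Since $G\ne0$ on a set of positive measure, $F_0$ is then not a function of the past coordinates, so the entropy is positive. This proves (ii).

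If \eqref{P} holds and $(t_k)$ is slow, the system is a factor of the product of an identity and the rotation on $\hZ$, so it has rational discrete spectrum. In general, $\sigma$ is the convolution of the spectral measures of $A_0$, $G$, and $\xi_0$, all of which are non-zero. If $(t_k)$ is not slow, the first has a non-zero absolutely continuous part. If \eqref{P} fails, the third does. This proves (iii). \qed

\section{Discrete spectrum and the large primes}
The aim of this section is the following converse.

\begin{proposition}\label{P:converse}
Let $f$ and $(X,\mu,T)$ be as in Theorem~\ref{T:main}, and suppose that $\sigma$ is purely atomic. Then, along a subsequence, there are a primitive character $\chi$ and $|t_k|\le N_k$ such that $\D(f,\chi\cdot n^{it_k};N_k)=O(1)$ and \eqref{L} holds.
\end{proposition}

The main point is to pass from a bounded distance to one that tends to $0$. We show that, after removing the twist and the small primes, $f$ has a mean value of modulus close to $1$. We then prove a converse of Lemma~\ref{L:TK} for such functions.

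\subsection{Short averages}

\begin{lemma}\label{L:short}
Let $u_k\colon\N\to\U$ be multiplicative.
\begin{enumerate}
\item If $\limsup_H\limsup_k\E_{n\in[N_k]}|S_Hu_k(n)|>0$, then along a subsequence $\D(u_k,n^{it_k};N_k)=O(1)$ for some $t_k=o(N_k)$.
\item If $\D(u_k,1;N_k)=O(1)$, then
$$
\lim_{H\to\infty}\limsup_{k\to\infty}\E_{n\in[N_k]}\big|S_Hu_k(n)-\E_{m\in[N_k]}u_k(m)\big|=0.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) There is $\delta>0$ such that, for arbitrarily large $H$, we can find arbitrarily large $k$ and $x\in[\delta N_k,N_k]$ with $\E_{x<n\le2x}|S_Hu_k(n)|>2\delta$. Take $t$ as in Theorem~\ref{T:MR}. Then $|\E_{x<m\le2x}u_k(m)m^{-it}|>\delta$, and for some $n\le2x$,
$$
\delta<\Big|\frac1H\int_n^{n+H}v^{it}\,dv\Big|\le\frac{6x}{H|1+it|}.
$$
By Theorem~\ref{T:Halasz}, $\D(u_k,n^{it'};N_k)=O_\delta(1)$ for some $t'=t+O_\delta(1)$. Since $|t|\le6N_k/(\delta H)$, the claim follows on letting $H\to\infty$.

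(ii) Let $x=cN_k$ with $c>0$ fixed. By Lemma~\ref{L:repulsion}, the minimizer $t$ in Theorem~\ref{T:MR} tends to $0$. Hence, with $m_k(c):=\E_{x<n\le2x}u_k(n)$,
$$
\lim_{H\to\infty}\limsup_{k\to\infty}\E_{x<n\le2x}|S_Hu_k(n)-m_k(c)|=0.
$$
If $c\le c'\le3c/2$, the two corresponding intervals overlap in a positive proportion, so $m_k(c)-m_k(c')\to0$. By iteration, this holds for all fixed $c,c'$. A dyadic decomposition of $[N_k]$ completes the proof.
\end{proof}

\subsection{Mean values of modulus close to one}
The next lemma is a multiplicative relative of Ruzsa's concentration theorem for additive functions \cite{Ru}. As in that theorem, a logarithmic correction is unavoidable.

\begin{lemma}\label{L:inverse}
Let $u_k\colon\N\to\U$ be multiplicative, with $u_k(p^j)=1$ for all $p\le K_k$ and $j\ge1$, where $K_k\to\infty$. If $|\E_{n\in[N_k]}u_k(n)|\to1$, then $\D(u_k,n^{i\tau_k};N_k)\to0$ for some $\tau_k\to0$.
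\end{lemma}
\begin{proof}
We drop the index $k$, and take all averages and distances up to $N$. Fix a large integer $M$. All implied constants are absolute, and $k$ is large in terms of $M$. By assumption, $\E|u-c|=o(1)$ for some $c\in\Sone$.

\smallskip
\emph{Step 1: one twist for all powers.} For $m\le M$ we have $|\E u^m|\ge1/2$. So Theorem~\ref{T:Halasz} gives $s_m=O(1)$ with $\D(u^m,n^{is_m})\ll1$; we take $s_0=0$. By the triangle inequalities and Lemma~\ref{L:repulsion},
$$
|s_{m+m'}-s_m-s_{m'}|\le\eta\quad\text{for }m+m'\le M,\qquad\text{where }\eta\ll1/\log N.
$$
Let $\tau:=s_M/M\ll1/M$ and $\epsilon_m:=s_m-m\tau$. Suppose that $|\epsilon_m|$ takes its maximum value $E$ at $m$, and let $m':=\min(m,M-m)$. Since $\epsilon_M=0$, we have $|\epsilon_{m'}|\ge E-\eta$, and hence $E\ge|\epsilon_{2m'}|\ge2E-3\eta$. Thus $E\le3\eta$. With $z_p:=u(p)p^{-i\tau}$, we obtain
\begin{equation}\label{E:powers}
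\sum_{p\le N}\frac{1-\Re z_p^m}p\ll1,\qquad m\in[M].
\end{equation}

\smallskip
\emph{Step 2: the primes with $z_p$ near $1$.} Let $\CP:=\{p\le N\colon|1-z_p|>4/M\}$. For $p\in\CP$ we have $|\E_{m\in[M]}z_p^m|\le1/2$, so averaging \eqref{E:powers} gives $\sum_{p\in\CP}1/p\ll1$. For the other primes $p\le N$, write $z_p=re^{i\theta}$ with $|\theta|\le5/M$, and take $m=\lfloor M/8\rfloor$. Then
$$
1-\Re z_p^m=(1-r^m)+r^m(1-\cos m\theta)\gg M(1-r)+M^2\theta^2\gg M(1-\Re z_p).
$$
By \eqref{E:powers},
\begin{equation}\label{E:good}
\sum_{p\le N,\ p\notin\CP}\frac{1-\Re z_p}p\ll\frac1M.
\end{equation}
Factor $u\cdot n^{-i\tau}=vv'$, where the multiplicative function $v$ equals $1$ on powers of primes outside $\CP$, and $v'$ equals $1$ on powers of primes in $\CP$. For $v'$, the double sum in Lemma~\ref{L:TK} is $O(|\tau|+1/K_k)$. So $v'$ is on average within $O(M^{-1/2})$ of a unimodular constant. The same is true of $u$ and of $n^{-i\tau}$. Hence $\E|v-c'|\ll M^{-1/2}$ for some $c'\in\Sone$.

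\smallskip
\emph{Step 3: the remaining primes.} If $m$ has no prime factor in $\CP$, then $v(m)=1$ and $v(pm)=z_p$ for $p\in\CP$. All these integers $m$ and $pm$ are distinct. Theorem~\ref{T:ER}, applied at the scales $N$ and $N/p$, therefore gives
$$
|1-c'|+\sum_{p\in\CP}\frac{|z_p-c'|}p\ll\E|v-c'|\ll M^{-1/2}.
$$
So $\sum_{p\in\CP}|1-z_p|/p\ll M^{-1/2}$. Together with \eqref{E:good}, this gives $\D(u,n^{i\tau})^2\ll M^{-1/2}$. It remains to let $M$ tend to infinity slowly with $k$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:converse} for Ces\`aro averages}
By Theorem~\ref{T:ALR}, all atoms of $\sigma$ are rational. Let $m_f>0$ be the mean value of $|f|^2$, which is the total mass of $\sigma$. Writing $Q=Q_K$, we have
\begin{equation}\label{E:atoms}
\Sigma_K:=\lim_{H\to\infty}\lim_{k\to\infty}\E_{n\in[N_k]}\big|\E_{h\in[H]}f(n+hQ)\big|^2=\sigma\{\alpha\colon Q\alpha=0\},
\end{equation}
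so $\Sigma_K\to m_f$ as $K\to\infty$.

Write a $K$-regular integer as $n=dm$, where $d\mid Q$ and $(m,Q)=1$. Then $R:=Q/d$ has the same prime factors as $Q$. For any multiplicative $u$, orthogonality of characters gives
\begin{equation}\label{E:chars}
\E_{h\in[H]}u(n+hQ)=u(d)\,\frac Q{\phi(Q)}\sum_{\psi\bmod R}\psi(m)\,S_{HR}(u\overline\psi)(m).
\end{equation}

\smallskip
\emph{Step 1: finding the twist.} Choose $K$ with $\Sigma_K>\eta_K$. By \eqref{E:chars}, one of the finitely many functions $f\overline\psi$ satisfies the assumption of Lemma~\ref{L:short}(i). Let $\chi$ be the primitive character inducing $\psi$, with conductor $q$. Along a subsequence we get $t_k=o(N_k)$ such that $g_k:=f\cdot\overline{\tilde\chi}\cdot n^{-it_k}$ satisfies $\D(g_k,1;N_k)=O(1)$.

\smallskip
\emph{Step 2: removing the small primes.} Now let $K\ge2q$ be arbitrary. Let $u_k=u_{k,K}$ be the multiplicative function that equals $1$ on powers of primes $p\le K$ and equals $g_k$ on the other prime powers. We apply \eqref{E:chars} to $u_k$. The non-principal characters are negligible by Lemmas~\ref{L:short}(i) and~\ref{L:repulsion}. For the principal character we use Lemma~\ref{L:short}(ii). With $b_k:=\frac Q{\phi(Q)}\E_{n\in[N_k]}u_k(n)\mathbf 1_{(n,Q)=1}$, we find that
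\begin{equation}\label{E:bk}
\lim_{H\to\infty}\limsup_{k\to\infty}\E_{n\in[N_k]}\,\mathbf 1_{n\text{ is $K$-regular}}\,\big|\E_{h\in[H]}u_k(n+hQ)-b_k\big|=0.
\end{equation}
Since $|b_k|\le1+o(1)$, this implies $|\E_{n\in[N_k]}u_k(n)-b_k|\le2\eta_K+o(1)$.

For $K$-regular $n$ we have
$$
f(n+hQ)=(n+hQ)^{it_k}\,\tilde\chi(n)\,g_k(d)\,u_k(n+hQ).
$$
Since $t_k=o(N_k)$, for fixed $h$ the first factor is $n^{it_k}+o(1)$ for all but $o(N_k)$ values of $n\in[N_k]$. So \eqref{E:atoms} and \eqref{E:bk} give
$$
\Sigma_K\le\eta_K+m_{f,K}\liminf_{k\to\infty}|b_k|^2,
$$
where $m_{f,K}$ is the mean value of $\prod_{p\le K}|f(p^{v_p(n)})|^2$. As $f$ is non-trivial, $m_{f,K}\to m_f$. We conclude that
$$
\lim_{K\to\infty}\liminf_{k\to\infty}|\E_{n\in[N_k]}u_{k,K}(n)|=1.
$$

\smallskip
\emph{Step 3: conclusion.} Choose $K_k\to\infty$ so slowly that $K_k\le\log N_k$ and Lemma~\ref{L:inverse} applies to $u_{k,K_k}$. It gives $\tau_k\to0$ with $\D(u_{k,K_k},n^{i\tau_k};N_k)\to0$. Hence $\D(1,n^{i\tau_k};N_k)=O(1)$ and
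$$
\D(f,\chi\cdot n^{i(t_k+\tau_k)};K_k,N_k)\to0.
$$
So the proposition holds with $t_k+\tau_k$ in place of $t_k$. \qed

\subsection{Proof of Proposition~\ref{P:converse} for logarithmic averages}
Take $u$ uniform in $[0,1]$. We may assume that the law of the pair $(u,\nu_{N_k^u})$ converges to a probability measure $\Pi$. If $(u,\nu)$ is in the support of $\Pi$ and $u>0$, then $\nu$ is a Furstenberg measure of $f$ for Ces\`aro averages along scales $N_k^{u+o(1)}\le N_k$. By \eqref{E:log}, $\sigma=\int\sigma_\nu\,d\Pi$, where $\sigma_\nu$ is the spectral measure of $F_0$ for $\nu$. Since $\sigma$ is carried by a countable set, so is almost every $\sigma_\nu$.

The first marginal of $\Pi$ is Lebesgue measure. So for each $j\ge2$ there is $(u_j,\nu^{(j)})$ in the support with $u_j>1-1/j$ and $\sigma_{\nu^{(j)}}$ purely atomic. We apply the Ces\`aro case for $j=2,3,\dots$ in turn, along nested subsequences. Along the $j$-th subsequence, we get a primitive character $\chi^{(j)}$ and $|t_{j,k}|\le N_k$ such that $\D(f,\chi^{(j)}\cdot n^{it_{j,k}};N_k)=O_j(1)$ and, by Mertens' theorem,
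$$
\D(f,\chi^{(j)}\cdot n^{it_{j,k}};N_k^{1/j},N_k)^2\le2\log(1/u_j)+o(1).
$$
By Lemma~\ref{L:repulsion}, all $\chi^{(j)}$ equal one character $\chi$. A diagonal subsequence then satisfies \eqref{L} with $|t_k|\le N_k$. Finally, Theorem~\ref{T:model}(iii) shows that \eqref{P} holds along a further subsequence, so the full distance is bounded there. \qed

\section{Structural results and applications}\label{S:structure}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proofmain}
If (i) holds, then $\sigma$ is purely atomic. Proposition~\ref{P:converse} gives \eqref{L}, and Theorem~\ref{T:model}(iii) gives (iii). The same theorem shows that (iii) implies (ii), and (ii) clearly implies (i).

Assume (iii). Then $\mu$ is the law of $(A_0G(a+h))_{h\in\Z}$, with $G$ as in \eqref{E:G}. Let $\nu$ be the law of $(G(a+h))_{h\in\Z}$.

\smallskip
\emph{The procyclic system.} The system $(X,\nu,T)$ is the factor of the ergodic rotation on $\hZ$ generated by $G$. It is therefore the rotation on $\hZ/\Gamma$, where $\Gamma$ is the closed subgroup of those $b$ with $G(\cdot+b)=G$ almost everywhere. Like every closed subgroup of $\hZ$, it is the product of the groups $\Gamma\cap\Z_p$. By \eqref{E:G}, $G$ is the product of $\Phi_p$ and a non-zero function of the coordinates other than $a_p$. So $\Gamma\cap\Z_p$ is the group of periods of $\Phi_p$.

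On $p^j\Z_p^\times$ we have $\Phi_p(a)=g(p^j)\chi_p(a_p/p^j)$. Hence $p^s$ is a period exactly when two conditions hold: $\Phi_p$ is constant on $p^s\Z_p\setminus\{0\}$, and $\chi_p$ has period $p^{s-j}$ for every $j<s$ with $g(p^j)\ne0$. If $p\nmid q$, this says that $g(p^j)$ is constant for $j\ge s$. If $p\mid q$, then $\chi_p$ is primitive and non-constant on the units, so it says that $s\ge v_p(q)+j$ whenever $g(p^j)\ne0$. Since $|g(p^j)|=|f(p^j)|$, in both cases the condition is $s\ge e_p$. Thus $(X,\nu,T)$ is isomorphic to $\Oe$.

\smallskip
\emph{The identity factor.} By \eqref{P}, the distances $\D(f,\chi\cdot n^{it_k};N_k)$ are bounded. If $f\sim\chi$, then $t_k\to0$ by Lemma~\ref{L:repulsion}. We may then take $t_k=0$ from the start, without changing $\mathbf e$. This gives $A_0=1$ and $\mu=\nu$.

Suppose that $f\not\sim\chi$. By Fatou's lemma, no subsequence of $(t_k)$ tends to $0$, so the law $\lambda$ of $A_0$ has no atoms. We use \cite[Proposition B.1]{FLR}: if the ergodic measure $\nu$ is not invariant under coordinatewise multiplication by some $z\in\Sone$, then $(X,\mu,T)$ is isomorphic to $(X,\nu,T)\times(\Sone,\lambda_r,\id)$, where $\lambda_r$ is the image of $\lambda$ under $z\mapsto z^r$ for some $r\in\N$.

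To check the assumption, choose a character $\gamma$ of $\hZ$ with $\widehat G(\gamma)\ne0$, and let $s$ be its order. By the ergodic theorem,
$$
\Big(\lim_{H\to\infty}\E_{h\in[H]}\,\overline{\gamma(h)}\,\omega(h)\Big)^s=\widehat G(\gamma)^s
$$
for $\nu$-almost every $\omega\in X$. So $\nu$ can be invariant under multiplication by $z$ only if $z^s=1$. Since $\lambda_r$ has no atoms, $(\Sone,\lambda_r,\id)$ is isomorphic to $(\T,m_\T,\id)$. \qed

\subsection{Proof of Corollary~\ref{C:spectrum}}
Condition \eqref{P} holds with $t_k=t$ along every sequence of scales, so the first claim follows from Theorem~\ref{T:main}. Now let $\mathbf e$ be given. If $e_p=0$, put $f(p^j):=1$. If $e_p=\infty$, put $f(p^j):=\exp(ij/p)$. Otherwise, put $f(p^j):=1$ for $j<e_p$ and $f(p^j):=\exp(i/p)$ for $j\ge e_p$. Then $f\sim1$, and \eqref{E:ep} returns $\mathbf e$. \qed

\subsection{Proof of Corollary~\ref{C:ergodic}}
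By Theorem~\ref{T:main}, (i) and (ii) are equivalent and imply (iii). Assume (iii). By a theorem of Frantzikinakis and Host \cite[Theorem 1.5]{FH21}, the system is a factor of a system without irrational spectrum whose ergodic components are products of an infinite-step nilsystem and a Bernoulli system.

Each of our countably many ergodic components therefore has no irrational spectrum. Having zero entropy, it is a factor of an ergodic infinite-step nilsystem, and so is an inverse limit of ergodic nilsystems \cite[Appendix A]{FH18}. An ergodic nilsystem without irrational spectrum is finite. Hence our system has discrete spectrum. Since $\Oe\times(\T,m_\T,\id)$ has uncountably many ergodic components, Theorem~\ref{T:main} gives (i). \qed

\subsection{Proof of Theorem~\ref{T:example}}
We modify the construction in \cite[Appendix B]{MRT}. Let $(S_k)$ list the finite sets of primes, each one infinitely often. Let $\gamma_k$ be completely multiplicative, with $\gamma_k(p):=\exp(i/p)$ for $p\in S_k$ and $\gamma_k(p):=1$ otherwise.

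Put $N_0:=1$, and suppose that $f$ is defined on the primes up to $N_{k-1}$. By Kronecker's theorem, there is $t_k\ge k$ with $|f(p)-\gamma_k(p)p^{it_k}|\le1/N_{k-1}$ for these primes. Choose an integer $N_k>\exp(t_k+N_{k-1})$, and set $f(p):=\gamma_k(p)p^{it_k}$ for $N_{k-1}<p\le N_k$. Extend $f$ completely multiplicatively. Then
\begin{equation}\label{E:close}
\D(f,\gamma_k\cdot n^{it_k};N_k)\to0,\qquad\sup_{1\le x\le N_k}\E_{n\in[x]}|f(n)-\gamma_k(n)n^{it_k}|\to0.
\end{equation}
Since $\D(\gamma_k,1;y,\infty)^2\le\sum_{p>y}p^{-3}$, condition \eqref{P} holds with $\chi=1$. As $k\le t_k\le\log N_k$, the sequence $(t_k)$ is slow for both kinds of averages, and Lemma~\ref{L:repulsion} shows that $f$ is aperiodic.

Given $S$, take a subsequence along which $\mathbf 1_{S_k}\to\mathbf 1_S$ pointwise and the Furstenberg systems exist. Then $e_p=\infty$ for $p\in S$ and $e_p=0$ otherwise. So (i) follows from Theorem~\ref{T:main}.

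For (ii) we shift a periodic sequence on longer and longer blocks, a device familiar from work on uniquely ergodic models \cite{ALR,GLR24}. For $j\ge2$ and $j^2\le n<(j+1)^2$, put
$$
w(n):=(-1)^n\sgn\cos(t_k\log j^2),\qquad\text{where }N_{k-1}<j^2\le N_k.
$$
Here $\sgn0:=1$, and $w(n):=1$ for $n\le3$. In any interval of length $H$, the identity $w(n+1)=-w(n)$ fails $O(\sqrt H)$ times. So the only invariant measure on the orbit closure of $w$ is carried by the orbit of $((-1)^n)$. In particular, the orbit closure has zero entropy.

Restrict to those $k$ with $S_k=\{2\}$, so that $\gamma_k(n)=z^{v_2(n)}$ with $z=\exp(i/2)$. Fix $u\in(0,1]$. By Lemma~\ref{L:exp}, as $n$ ranges over $[N_k^u]$, the numbers $t_k\log n$ equidistribute modulo $2\pi$ within each fixed residue class. For all but $o(N_k^u)$ of these $n$, we have $j^2>N_{k-1}$ and $t_k\log n-t_k\log j^2=o(1)$. So \eqref{E:close} gives
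\begin{align*}
\lim_{k\to\infty}\E_{n\in[N_k^u]}f(n)w(n)&=\Big(-\frac12+\sum_{r\ge1}\frac{z^r}{2^{r+1}}\Big)\cdot\frac1{2\pi}\int_0^{2\pi}e^{i\theta}\sgn\cos\theta\,d\theta\\
&=\frac{z-1}{2-z}\cdot\frac2\pi\ne0.
\end{align*}
Taking $u=1$ proves the claim for Ces\`aro averages, and integrating over $u$ proves it for logarithmic averages. \qed

\appendix
\section{Exponential sum estimates}
We use two classical bounds. Fix $\alpha\ge1$, and let $Z$ be large and $\log\Lambda\ll(\log Z)^{7/5}$. Let $\vartheta$ be a smooth real function on an interval $J\subset[Z,2Z]$ such that
\begin{equation}\label{E:derivs}
\alpha^{-r^3}\Lambda\le\frac{v^r|\vartheta^{(r)}(v)|}{r!}\le\alpha^{r^3}\Lambda,\qquad v\in J,\quad1\le r\le\log Z.
\end{equation}
Then, with an absolute constant $c>0$,
\begin{equation}\label{E:vdc}
\frac1Z\sum_{v\in J\cap\Z}e(\vartheta(v))\ll_\alpha
\begin{cases}Z^{-1/30}+1/\Lambda,&\Lambda\le Z^4,\\ \exp\big(-c(\log Z)^3/(\log\Lambda)^2\big),&\Lambda>Z^4.\end{cases}
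\end{equation}
The first is van der Corput's estimate with five derivatives \cite[Theorem 2.9]{GK}. The second is Vinogradov's estimate, in the form given in \cite[Lemma 4.1]{MRSTT}.

\begin{lemma}\label{L:exp}
Fix the integers $h_j,m_j$ in \eqref{E:Psi}. Let $x$ be large, $I=(x/2,x]$, $\log(2+|t|)\le(\log x)^{7/5}$, and $\Psi=\Psi_t$. Then
\begin{equation}\label{E:typeI}
\E_{n\in I}\big(m\mathbf 1_{n\equiv b\ (\mathrm{mod}\ m)}-1\big)\Psi(n)\ll\exp\big(-(\log x)^{1/6}\big)
\end{equation}
uniformly for $m\le x^{1/10}$ and $b\in\Z$. If the $m_j$ are not all zero and $\Lambda:=|t|x^{-r_0}>0$, then also
$$
\E_{n\in I}\Psi(n)\ll1/\Lambda+\exp\big(-(\log x)^{1/6}\big).
$$
\end{lemma}
\begin{proof}
We may assume that $t\ne0$ and that some $m_j$ is non-zero. Let $\psi(v):=\sum_jm_j\log(v+h_j)$. For $v\in I$ and $1\le r\le\log x$,
$$
\frac{v^r\psi^{(r)}(v)}{r!}=\frac{(-1)^{r-1}}r\sum_{s\ge r_0}\binom{-r}sM_sv^{-s}.
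$$
Consecutive binomial coefficients have ratio at most $r$ in modulus, and $M_s$ grows at most exponentially. So the first term dominates, and the modulus is comparable to $r^{r_0-1}x^{-r_0}$.

Take $0\le b<m$. Then $\vartheta(v):=t\psi(b+mv)/(2\pi)$ satisfies \eqref{E:derivs} with $Z=x/(2m)$ and a fixed $\alpha$, once we discard $O(1)$ values of $v$ at the ends of the range. By \eqref{E:vdc},
$$
\E_{n\in I}\,m\mathbf 1_{n\equiv b\ (\mathrm{mod}\ m)}\Psi(n)\ll1/\Lambda+\exp\big(-(\log x)^{1/6}\big).
$$
For $m=1$ this is the second claim. It also gives \eqref{E:typeI} when $\Lambda>x^{1/2}$. When $\Lambda\le x^{1/2}$, the total variation of $\Psi$ on $I$ is $O(x^{1/2})$, so partial summation bounds the left side of \eqref{E:typeI} by $O(mx^{-1/2})$.
\end{proof}

\end{document}
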